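\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\imag}{\mathbf{i}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Symp}{\operatorname{Symp}}

\title[Finite symplectic actions on $T^2\times S^2$]
{Finite symplectic actions on $T^2\times S^2$ via Smith theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundet i Riera proved that every finite group of symplectomorphisms of
$(T^2\times S^2,\omega)$ has an abelian subgroup of index at most
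$\max\{144,6\lambda(\omega)\}$, where $\lambda(\omega)$ is determined by the
ratio of the areas of the two factors. We give a short proof in which the
invariant fibration by pseudoholomorphic spheres is replaced by Smith theory
on the universal cover. It lowers $144$ to $72$, which makes the bound optimal
for every $\omega$. Classical topology suffices to obtain the Jordan property
for all forms and the optimal bound for product forms. The optimal bound for
an arbitrary form needs one further known fact, the vanishing of
$c_1(\omega)$ on the torus factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This paper is about how far from abelian a finite group of symplectomorphisms
of $T^2\times S^2$ can be. The same question for $S^2$ has a classical answer.
A nontrivial rotation fixes exactly two points, its poles. Counting poles, one
finds that any finite group of rotations has an orbit with at most $12$
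points, and hence a cyclic subgroup of index at most $12$.

The universal cover $\RR^2\times S^2$ of $T^2\times S^2$ has the homotopy type
of $S^2$. We will see that this is enough to carry out the same count there,
with planes in the role of the poles. The images of these planes in
$T^2\times S^2$ are tori, and their self-intersection measures the
noncommutativity that remains.

\subsection{Jordan groups}
One calls a group \emph{Jordan} when its finite subgroups have abelian
subgroups of uniformly bounded index. Csik\'os, Pyber and Szab\'o \cite{CPS}
discovered that $\Diff(T^2\times S^2)$ is not Jordan. Mundet i Riera \cite{M}
then showed that $\Symp(T^2\times S^2,\omega)$ is Jordan for each symplectic
form $\omega$, with an explicit bound.

Orient $T^2$ and $S^2$, and let $\kappa_T,\kappa_S\in H_2(T^2\times S^2;\ZZ)$
be the classes of the two factors. Put
$$\alpha(\omega)=\la[\omega],\kappa_T\ra,\qquad
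\beta(\omega)=\la[\omega],\kappa_S\ra,\qquad
c(\omega)=\la c_1(\omega),\kappa_T\ra,$$
where $c_1(\omega)$ is the first Chern class of any compatible almost complex
structure. We have $2\alpha(\omega)\beta(\omega)=\int\omega^2\neq0$. If
$|\alpha(\omega)|>|\beta(\omega)|$, let $\lambda(\omega)$ be the largest even
integer strictly less than $|2\alpha(\omega)/\beta(\omega)|$. Otherwise let
$\lambda(\omega)=1$. The following is the main theorem of \cite{M}
(Theorem 1.1 there), with $72$ in place of $144$.

\begin{theorem}
\label{thm:main}
For every symplectic form $\omega$ on $T^2\times S^2$ and every finite group
$\Gamma\subset\Symp(T^2\times S^2,\omega)$ there is an abelian subgroup
$A\subseteq\Gamma$ with
$$[\Gamma:A]\leq\max\{72,6\lambda(\omega)\}.$$
\end{theorem}

We obtain it from the next statement, whose proof uses neither moduli spaces
of pseudoholomorphic curves nor gauge theory.

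\begin{theorem}
\label{thm:soft}
For $\omega$ and $\Gamma$ as above there is an abelian subgroup
$A\subseteq\Gamma$ with
$$[\Gamma:A]\leq6\max\{12,\lambda(\omega),|c(\omega)|\}.$$
\end{theorem}

This already shows that $\Symp(T^2\times S^2,\omega)$ is always Jordan. It
also gives Theorem \ref{thm:main} for product forms, for which clearly
$c(\omega)=0$. One could finish by quoting the theorem of Lalonde and McDuff
\cite{LM} that every symplectic form on $T^2\times S^2$ is diffeomorphic to a
product form, which is the first step of the proof in \cite{M}. But we only
need the weaker fact that $c(\omega)$ always vanishes. This is a known
consequence of Seiberg--Witten theory \cite{LL}, unrelated to group actions,
and it is the one deep result used in our proof of Theorem \ref{thm:main}.

In \cite{M} the best possible bound was determined when
$\lambda(\omega)\geq24$. The constant $72$ settles the other cases.

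\begin{corollary}
\label{cor:optimal}
The bound in Theorem \ref{thm:main} is optimal for every $\omega$.
\end{corollary}

The proof in \cite{M} builds a $\Gamma$-invariant fibration by
pseudoholomorphic spheres, using Gromov compactness and automatic
transversality, and then goes through the possible actions on its fibers. The
same fibration underlies the later work of Lindsay and Zhang \cite{LZ} on
irrational ruled surfaces. Mundet i Riera and S\'aez-Calvo \cite{MSC} extended
the Jordan property to all closed symplectic $4$-manifolds and all closed
almost complex $4$-manifolds. They too study self-intersections of fixed tori,
but their method relies on the classification of finite simple groups and does
not give the bound above.

We keep two ideas of \cite{M}: to let the group act on the normal bundle of a
fixed torus, and to bound the degree of this bundle by the positivity of the
areas of two disjoint tori. The simplification comes from two changes. First,
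no fibration is constructed. The tori are produced by one computation in
equivariant cohomology (Proposition \ref{prop:poles}). Second, the result on
line bundles \cite[Proposition 2.10]{M}, proved there through four lemmas, is
read off from the holonomy around a parallelogram
(Proposition \ref{prop:line}).

The tools themselves are old. Applying Smith theory to a lifted action goes
back to the work of Borel and of Conner and Raymond \cite{CR} on aspherical
manifolds. The group $K$ below corresponds to the kernel of the rotation
morphism used in \cite{MSC}. The count of poles is the usual one for rotation
groups \cite[Appendix A]{W}. The holonomy formula is a smooth version of the
commutator formula in Mumford's theta groups \cite[\S\S23--24]{Mum}, whose
relevance to the Jordan property was found by Zarhin \cite{Z}.

Section \ref{s:soft} contains the proof of Theorem \ref{thm:soft}. We deduce
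Theorem \ref{thm:main} in Section \ref{s:main} and Corollary
\ref{cor:optimal} in Section \ref{s:optimal}.

\subsection{Notation and conventions}
Actions are smooth, $M^g$ is the fixed point set of $g$, and $G_y$ is the
stabiliser of $y$ in $G$. We write $H_C^*(M)=H^*(EC\times_CM)$ for Borel
equivariant cohomology. We use the following standard facts about an effective
action of a finite group $G$ on a connected manifold $M$ (see \cite{Br,tD}).
The group $G_y$ acts effectively on $T_yM$. Each $M^g$ is a closed submanifold
with tangent spaces $(T_yM)^g$, so it is $J$-complex if $g$ preserves an
almost complex structure $J$. If $M$ is compact, then $\chi(M^g)$ is the
Lefschetz number of $g$.

\section{Proof of Theorem \ref{thm:soft}}
\label{s:soft}

\subsection{}
\label{ss:proof}
We give the argument first. The four auxiliary results it calls on are proved
in the remaining subsections, where the notation introduced here stays in
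force.

Let $X=T^2\times S^2$. Orient the factors so that $\alpha=\alpha(\omega)$ and
$\beta=\beta(\omega)$ are positive; this changes neither $\lambda(\omega)$ nor
$|c(\omega)|$. For the symplectic orientation of $X$ we then have
$\kappa_T\cdot\kappa_S=1$ and $\kappa_T^2=\kappa_S^2=0$. Choose a
$\Gamma$-invariant almost complex structure $J$ compatible with $\omega$, by
applying the usual polar decomposition to an invariant metric.

Let $e_1,e_2$ be a basis of $H^1(X;\ZZ)$. Since
$\int_Xe_1\cup e_2\cup[\omega]\neq0$, symplectomorphisms act on $H^1(X;\ZZ)$
with determinant $1$. Finite subgroups of $\SL(2,\ZZ)$ have order at most $6$,
so the kernel $G\subseteq\Gamma$ of this action has index at most $6$. The
classes $e_1,e_2,[\omega]$ generate the algebra $H^*(X;\RR)$, so $G$ acts
trivially on it. It suffices to find an abelian subgroup of $G$ of index at
most $\max\{12,\lambda(\omega),|c(\omega)|\}$.

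Let $\pi:Y=\RR^2\times S^2\to X$ be the universal cover, endowed with the lift
of $J$, and let $D\simeq\ZZ^2$ be its deck group. Let $\wt G$ be the group of
all lifts to $Y$ of elements of $G$. As $G$ acts trivially on
$H_1(X;\ZZ)=D$, the subgroup $D$ is central in $\wt G$, of index $r=|G|$. The
transfer to a central subgroup of index $r$ is the map $g\mapsto g^r$
\cite[10.1.3]{R}, so this map is a homomorphism $\wt G\to D$. Its kernel
$$K=\{g\in\wt G\mid g^r=1\}$$
meets $D$ trivially. Hence $K$ is a finite normal subgroup of $\wt G$ which
injects into $G$. If $K$ is trivial then $\wt G$ embeds in $D$, so $G$ is
abelian and we are done. Assume from now on that $K\neq\{1\}$.

Define a \emph{pole} to be a connected component of $Y^g$ for some nontrivial
$g\in K$. Since $K$ is normal, $\wt G$ permutes the poles. By Lemma
\ref{lemma:count} there is a pole $P$ whose $\wt G$-orbit has at most $12$
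elements. Let $F=\pi(P)$ and let $H\subseteq G$ be the subgroup preserving
$F$. Then
$$[G:H]\leq12.$$

By Proposition \ref{prop:poles}, $F$ is a $J$-complex torus with universal
cover $P\simeq\CC$, and the elements of $\wt G$ preserving $P$ act on it by
translations. Every element of $H$ has a lift preserving $P$, because $D$
permutes the components of $\pi^{-1}(F)$ transitively. So $H$ acts on $F$ by
translations. It also acts on the normal bundle $N$ of $F$, a complex line
bundle of degree $d=F\cdot F$. This action is effective, since an element of
finite order acting trivially on $F$ and $N$ has trivial derivative along $F$.
Thus Proposition \ref{prop:line} applies.

If $d=0$, that proposition says that $H$ is abelian, and we are done.

If $d\neq0$, then for each $\gamma\in G$ we have $\gamma F\cdot F=d\neq0$, so
$\gamma F$ meets $F$. Some lift of $\gamma$ therefore takes $P$ to a pole
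meeting $P$. Distinct poles are disjoint (Proposition \ref{prop:poles}), so
$\gamma F=F$. Hence $H=G$, and Proposition \ref{prop:line} gives an abelian
subgroup of $G$ of index at most $|d|$. By Lemma \ref{lemma:degree},
$|d|\leq\max\{\lambda(\omega),|c(\omega)|\}$. This proves Theorem
\ref{thm:soft}.

\subsection{Fixed points in the universal cover}

\begin{prop}
\label{prop:poles}
The poles have the following properties.
\begin{enumerate}
\item If $P$ is a pole, then $F=\pi(P)$ is an embedded $J$-complex torus, and
$P$ is a component of $\pi^{-1}(F)$ biholomorphic to $\CC$. Any element of
$\wt G$ preserving $P$ acts on it by a translation.
\item If $g\in K$ is nontrivial, then $Y^g$ has exactly two components, and
these are the only poles preserved by $g$.
\item Distinct poles are disjoint.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h\in K$ have prime order $p$. We first show that for any cyclic subgroup
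$C\subseteq K$ containing $h$,
\begin{equation}
\label{eq:smith}
\dim H^5_C(Y^h;\FF_p)=2.
\end{equation}
The only subgroup of $C$ of order $p$ is $\la h\ra$, so the stabilisers in $C$
of points outside $Y^h$ have order prime to $p$. Such groups have no mod $p$
cohomology in positive degrees. Filtering $Y$ by the skeleta of an equivariant
triangulation, we get $H_C^k(Y,Y^h;\FF_p)=0$ for $k>4$. Hence
$H^5_C(Y^h;\FF_p)\simeq H^5_C(Y;\FF_p)$. Now $EC\times_CY\to BC$ is a
fibration with fiber homotopy equivalent to $S^2$. It is orientable, because
$C$ preserves $\pi^*[\omega]\neq0$, and its Euler class lies in
$H^3(BC;\ZZ)=0$. The Gysin sequence gives
$$\dim H^5_C(Y;\FF_p)=\dim H^5(BC;\FF_p)+\dim H^3(BC;\FF_p)=2,$$
which proves (\ref{eq:smith}).

Take $C=\la h\ra$. This group acts trivially on $Y^h$, so by the K\"unneth
formula (\ref{eq:smith}) becomes
\begin{equation}
\label{eq:betti}
\sum_j\dim H^j(Y^h;\FF_p)=2.
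\end{equation}
In particular $Y^h$ has at most two components. We also have
$Y^h=\pi^{-1}(X^h)$: if $hy=ty$ with $t\in D$, then $y=h^py=t^py$, so $t=1$.

Let $F$ be any component of $X^h$. It is $J$-complex and different from $X$,
so it is a point or a closed Riemann surface. Let $P$ be a component of
$\pi^{-1}(F)$, and thus of $Y^h$. The covering $P\to F$ is regular, and its
deck group $D_P$ has index at most $2$ in $D$. So $\pi_1(F)$ surjects onto
$D_P\simeq\ZZ^2$, and $F$ is a surface of positive genus. As $h$ acts
trivially on $H^*(X;\RR)$, we have $\chi(X^h)=\chi(X)=0$. Therefore every such
$F$ is a torus. The surjection $\pi_1(F)\to D_P$ is then an isomorphism, so
$P\simeq\CC$ with $D_P$ acting as a lattice of translations. By
(\ref{eq:betti}), $Y^h$ consists of exactly two such planes $P$ and $P'$.

An element of $\wt G$ preserving $P$ acts on it by a map $w\mapsto aw+b$ which
commutes with $D_P$, so $a=1$. In particular, an element of $K$ preserving $P$
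fixes it pointwise, because it has finite order. The same holds for $P'$.

Now let $g\in K$ be any nontrivial element. Choose $h$ to be a power of $g$ of
prime order and take $C=\la g\ra$. If $g$ exchanged $P$ and $P'$, then
$$H^5_C(Y^h;\FF_p)\simeq H^5_{\la g^2\ra}(P;\FF_p)
\simeq H^5(B\la g^2\ra;\FF_p)$$
would have dimension at most $1$, contradicting (\ref{eq:smith}). So $g$
preserves both planes, hence fixes them pointwise, and $Y^g=Y^h$. Thus every
pole is one of the planes described above, which proves (1). A pole preserved
by $g$ is fixed pointwise, so it is open and closed in $Y^g=P\sqcup P'$. This
proves (2).

Finally, let $y$ be a point of a pole. The group $K_y$ acts effectively on
$T_yY\simeq\CC^2$, and by (1) each of its elements has $1$ as an eigenvalue.
So $\det:K_y\to\CC^*$ is injective and $K_y$ is cyclic. Let $g$ be a
generator. For any nontrivial $g'\in K_y$ we have $Y^g\subseteq Y^{g'}$, and
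equality holds because both sets consist of two poles. So the only pole
through $y$ is the component of $Y^g$ containing $y$. This proves (3).
\end{proof}

\subsection{Lemmas on poles}

\begin{lemma}
\label{lemma:count}
Some pole has a $\wt G$-orbit with at most $12$ elements.
\end{lemma}

\begin{proof}
Let $n=|K|$. The group $K$ acts on the finite set of poles. Let
$2\leq n_1\leq\dots\leq n_s\leq n$ be the orders of the stabilisers, one for
each orbit. Count the pairs consisting of a nontrivial element of $K$ and a
pole preserved by it. Proposition \ref{prop:poles}(2) gives
$\sum_i(n/n_i)(n_i-1)=2(n-1)$, that is,
$$\sum_{i=1}^s\left(1-\frac1{n_i}\right)=2-\frac2n.$$
Each summand lies in $[\frac12,1)$ and the sum lies in $[1,2)$, so $s$ is $2$
or $3$. If $s=2$ then $n_1=n_2=n$. If $s=3$ then $\sum_i1/n_i=1+2/n>1$. This
leaves the familiar solutions below. The last row counts the poles whose
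stabiliser in $K$ has the largest order $n_s$.
$$\begin{array}{c|cccccc}
(n_i)&(n,n)&(2,2,2)&(2,2,k),\ k>2&(2,3,3)&(2,3,4)&(2,3,5)\\ \hline
|K|&n&4&2k&12&24&60\\
\text{poles}&2&6&2&8&6&12
\end{array}$$
Since $K$ is normal in $\wt G$, these poles form a $\wt G$-invariant set.
\end{proof}

\begin{lemma}
\label{lemma:degree}
Let $P$ be a pole, let $F=\pi(P)$, and suppose that $d=F\cdot F$ is nonzero.
Then $|d|\leq\lambda(\omega)$ or $|d|=c(\omega)$.
\end{lemma}

\begin{proof}
Write $Y^g=P\sqcup P'$ for a suitable $g\in K$, and let $F'=\pi(P')$. All
surfaces are oriented by $J$.

Suppose that some $t\in D$ exchanges $P$ and $P'$. In the double cover
$(\RR^2/D_P)\times S^2$ of $X$, the tori $P/D_P$ and $P'/D_P$ are disjoint.
They are homologous, because $t$ acts by a translation of the first factor.
So the normal bundle of $P/D_P$ has degree $0$. But the double cover
identifies this bundle with the normal bundle of $F$, contradicting $d\neq0$.

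Hence $D$ preserves $P$ and $P'$. It follows that $F$ and $F'$ are disjoint,
and that their projections to $T^2$ are isomorphisms on fundamental groups and
so have degree $\pm1$. Using $F\cdot F'=0$ we can write
$$[F]=\epsilon(\kappa_T+b\kappa_S),\qquad
[F']=\epsilon'(\kappa_T-b\kappa_S),\qquad\epsilon,\epsilon'\in\{\pm1\},$$
where $b\in\ZZ$ and $d=2b$. Interchanging $F$ and $F'$ only changes the sign
of $d$, so we may assume that $b>0$. Both tori are $J$-complex, so they have
positive symplectic area. For $F$ this forces $\epsilon=1$.

If $\epsilon'=1$, the area of $F'$ is $\alpha-b\beta>0$. Then $d=2b$ is a
positive even integer less than $2\alpha/\beta$, so $d\leq\lambda(\omega)$.

If $\epsilon'=-1$, then $[F]-[F']=2\kappa_T$. A torus has trivial tangent
bundle, so the value of $c_1(\omega)$ on a $J$-complex torus is its
self-intersection. Therefore $2c(\omega)=F\cdot F-F'\cdot F'=2d$.
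\end{proof}

\subsection{Finite groups acting on a line bundle over a torus}

\begin{prop}
\label{prop:line}
Let $N$ be a complex line bundle of degree $d$ over a torus $\CC/\Lambda$. Let
$H$ be a finite group of complex linear bundle automorphisms of $N$ covering
translations. If $d=0$ then $H$ is abelian. If $d\neq0$ then $H$ has an
abelian subgroup of index at most $|d|$.
\end{prop}

\begin{proof}
Let $Z\subseteq H$ be the kernel of the action on the base. Each element of
$Z$ multiplies the fibers by a root of unity, which is constant by continuity.
So $Z$ is central, and we view it as a subgroup of $\CC^*$. We have
$H/Z=\Lambda'/\Lambda$ for a lattice $\Lambda'\supseteq\Lambda$. Put
$n=[\Lambda':\Lambda]$, choose a basis $u,v$ of $\Lambda'$, and let
$\xi,\eta\in H$ cover the translations by $u,v$. Then $H$ is generated by
$Z,\xi,\eta$, and $\xi\eta=\zeta\eta\xi$ for some $\zeta\in Z$. We claim that
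\begin{equation}
\label{eq:holonomy}
\zeta=\exp(\pm2\pi\imag d/n).
\end{equation}

Take an $H$-invariant connection on $N$, by averaging. Pull back the bundle
and the connection to $\CC$, where $\xi$ and $\eta$ act covering the
translations by $u$ and $v$. The Chern form is $\Lambda'$-periodic, so its
integral over the parallelogram spanned by $u,v$ is $d/n$. The holonomy around
this parallelogram is thus $\exp(\pm2\pi\imag d/n)$. On the other hand, let
$e$ be a nonzero vector over $0$. Parallel transport along $[0,u]$ and $[0,v]$
takes $e$ to $a\,\xi e$ and $b\,\eta e$ respectively, for some $a,b\in\CC^*$.
By invariance, transport along $[u,u+v]$ takes $\xi e$ to $b\,\xi\eta e$, and
transport along $[v,u+v]$ takes $\eta e$ to $a\,\eta\xi e$. The two paths from
$0$ to $u+v$ therefore take $e$ to $ab\,\xi\eta e$ and $ab\,\eta\xi e$. The
ratio of these vectors is $\zeta$, which proves (\ref{eq:holonomy}).

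If $d=0$ then $\zeta=1$, so $H$ is abelian. Otherwise let $m$ be the order of
$\zeta$. The subgroup generated by $Z,\xi,\eta^m$ is abelian and has index at
most $m$, so it remains to see that $m\leq|d|$. If $iu+jv\in\Lambda$, then
$\xi^i\eta^j$ lies in $Z$ and so commutes with $\eta$ and $\xi$. This gives
$\zeta^i=\zeta^j=1$. Hence $\Lambda\subseteq m\Lambda'$, and $m^2$ divides
$n$. By (\ref{eq:holonomy}), $n$ divides $md$. So $m$ divides $d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{s:main}

By Theorem \ref{thm:soft} it is enough to know that $c(\omega)=0$. We quote
\cite[Theorem 1]{LL}.

\begin{theorem}[Li, Liu]
Let $M$ be a closed oriented $4$-manifold with $b^+=1$ which contains no
smoothly embedded sphere of self-intersection $-1$. Then all symplectic forms
on $M$ compatible with the orientation have the same first Chern class up to
sign.
\end{theorem}

This applies to $X=T^2\times S^2$, which has $b^+=1$ and even intersection
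form. Each orientation of $X$ is induced by a product symplectic form, and the
first Chern class of a product form vanishes on $\kappa_T$. So $c(\omega)=0$,
and Theorem \ref{thm:main} is proved.

We remark that this special case does not depend on pseudoholomorphic curves
either. The Seiberg--Witten invariant of the canonical $\mathrm{Spin}^c$
structure is $\pm1$ in one of the two chambers, by a theorem of Taubes. It is
$0$ in the other, because $X$ has a metric of positive scalar curvature. By
the wall crossing formula the difference is
$\pm\frac12\la c_1(\omega),\kappa_S\ra$ (for these three facts see Theorem
2.2, the proof of Lemma 3.4, and Lemma 3.3 in \cite{LL}). So
$\la c_1(\omega),\kappa_S\ra\neq0$, while
$$2c(\omega)\la c_1(\omega),\kappa_S\ra=c_1(\omega)^2=2\chi(X)+3\sigma(X)=0.$$

\section{Proof of Corollary \ref{cor:optimal}}
\label{s:optimal}

If $\lambda(\omega)>12$, then \cite[Theorem 1.2]{M} provides a finite subgroup
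of $\Symp(X,\omega)$ whose abelian subgroups all have index at least
$6\lambda(\omega)$. (This is the only place where we use a result of
\cite{M}.) It remains to find, for any $\omega$, a finite subgroup whose
abelian subgroups all have index at least $72$.

By \cite{LM} we may assume that $\omega$ is the sum of a flat area form on
$T^2=\CC/\ZZ[\rho]$, where $\rho=e^{2\pi\imag/6}$, and a round area form on
$S^2$. Let $B$ be the group of order $150$ acting on $T^2$ which is generated
by the translations of order $5$ and multiplication by $\rho$. For $0<k<6$ the
norm of $\rho^k-1$ is $1$, $3$ or $4$, so $\rho^k$ fixes no point of order
$5$. Hence an abelian subgroup of $B$ either consists of translations or
contains no nontrivial translation. In both cases its index is at least $6$.
The icosahedral group $I$ acts on $S^2$, and its abelian subgroups have index
at least $12$. An abelian subgroup of $B\times I\subset\Symp(X,\omega)$ lies
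in the product of its two projections, so its index is at least $72$.

\end{document}
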